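\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ABV}{{\scriptscriptstyle\mathrm{ABV}}}
\newcommand{\sreg}{\mathrm{sreg}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RPhi}{\mathsf{R}\Phi}
\newcommand{\Evs}{\operatorname{\mathsf{Evs}}}
\newcommand{\NEvs}{\operatorname{\mathsf{NEvs}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
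\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\res}{res}

\begin{document}

\title[Endoscopic classification for $G_2$: a short proof]{A short proof of the geometric endoscopic classification of unipotent representations of $p$-adic $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cunningham, Fiori and Zhang showed that the distributions attached to unipotent ABV-packets of $p$-adic $G_2$ are geometric lifts from endoscopic groups, and expressed every unipotent character in terms of these lifts. We give a short proof. Each packet coefficient is a quotient of two traces on vanishing cycles, and cutting a vector space into sectors shows that both traces can be computed on the fixed subspace. The proof uses no tables of vanishing cycles, no Morse groups and no Lefschetz theorem. It also shows that the conormality hypothesis in the classification always holds.
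\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}

An ABV-packet is a finite set of irreducible representations of a $p$-adic group, defined through vanishing cycles on a moduli space of Langlands parameters. The construction is given in \cite{CFMMX} and follows ideas of \cite{ABV} and \cite{Vogan}. In \cite{CFZ}, Cunningham, Fiori and Zhang determine the ABV-packets of all unramified parameters of $G_2(F)$. From these calculations they deduce their main result, an endoscopic classification of the unipotent representations. In this paper we prove that result without determining the packets first.

\subsection{Lifting and classification}

An unramified parameter $\phi$ for $G_2$ has a packet $\Pi^\ABV_\phi$, a group $\cS^\ABV_\phi$ with component group $A^\ABV_\phi$, coefficients $\langle s,\pi\rangle$ and distributions $\Theta_{\phi,s}$. These are recalled in Sections~\ref{sec:geometry} and~\ref{sec:packets}. Theorem~\ref{thm:lifting} says that
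\[
\Lift_{(G,s,\xi)}\Theta^G_{\phi'}=\Theta_{\xi\circ\phi',s}
\]
for every endoscopic triple $(G,s,\xi)$ and every $\xi$-conormal parameter $\phi'$ for $G$. It follows at once from a fixed-point formula, Theorem~\ref{thm:FPF}.

The classification is Theorem~\ref{thm:EC}. Each semisimple $s\in\cS^\ABV_\phi$ determines a triple $(G,s,\xi)$ and a parameter $\phi^s$ for $G$, and every unipotent character $\Theta_\pi$ is a linear combination of the resulting lifts. When the coefficients identify $\Pi^\ABV_\phi$ with the set of irreducible characters of $A^\ABV_\phi$, each $\pi$ in the packet satisfies
\[
\Theta_\pi=\sum_{(G,s,\xi)}(-1)^{\dim(\phi^s)-\dim(\pi)}\,
\frac{\overline{\langle s,\pi\rangle}}{|Z_{A^\ABV_\phi}(s)|}\,
\Lift_{(G,s,\xi)}\Theta^G_{\phi^s}.
\]
These three results are Theorems~4.6, 4.2 and~4.7 of \cite{CFZ}, respectively. The last is stated there for parameters that are $s$-conormal for every $s$; we show that all parameters are.

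\subsection{The argument and earlier work}

The proof in \cite{CFZ} sorts the infinitesimal parameters into nine families and five prehomogeneous vector spaces. It finds the vanishing cycles of all simple perverse sheaves, using \cite{Cubics} for the largest space. It then restricts these sheaves to fixed subspaces and compares the two sides of the fixed-point formula entry by entry.

Uniform arguments are also known. The idea of deriving endoscopic lifting from a Lefschetz formula is due to Adams, Barbasch and Vogan \cite[Theorem~25.8 and Chapter~26]{ABV}. Cunningham and Ray adapt it to Levi subgroups of $p$-adic $\GL_n$ by passing from vanishing cycles to local Morse groups \cite{CR}. The closest work is \cite{CHLLRX}, where the geometric lift is evaluated for a large class of groups (Theorem~15.14 there), by means of a fixed-point formula for vanishing cycles that Sch\"urmann proves in an appendix (Theorem~A.3).

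We follow the same principle, with three simplifications.
\begin{enumerate}
\item We work on $V\times V^*$, where the vanishing cycles are defined. No normal slice, Morse group or comparison with microlocalization is needed.
\item Since $s$ acts linearly, the complement of its fixed space is cut by explicit inequalities into pieces that $s$ permutes without fixing any. This replaces the Lefschetz theorem (Lemma~\ref{lem:sectors}).
\item We write a normalized trace as a quotient of two unnormalized ones, and apply the same lemma to both. The shifts and the normalizing local system are never calculated.
\end{enumerate}
The root system of $G_2$ is used only to check that the objects in the theorems exist and to match the signs printed in \cite{CFZ}.

The underlying facts are classical. For the localization of traces of finite-order automorphisms, and the vanishing of traces on permuted summands, see \cite{Verdier}, \cite[\S3]{DL} and \cite{KR}. Lemma~\ref{lem:orbits} is Richardson's tangent space argument \cite{Richardson}. The final inversion is the one carried out case by case in \cite{CFZ}. Our comparison with \cite{CHLLRX} rests on its introduction and on the outline of the argument in its Section~15. We have not examined its appendix, and claim no priority for any step that also occurs in that paper.

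As in the theorems of \cite{CFZ}, the lift here is defined geometrically. We do not compare it with Langlands--Shelstad transfer; for work on transfer see \cite{CHLLRX} and \cite{Takanashi}. Nor do we rederive the explicit lists of packets in \cite{CFZ}.

\subsection{Notation}\label{ssec:notation}

Let $F$ be a $p$-adic field whose residue field has $q$ elements. All parameters are unramified. We fix $\overline{\mathbb{Q}}_\ell\cong\CC$ and view sheaves in the classical topology, using the comparison theorem for vanishing cycles \cite[Expos\'e~XIV]{SGA7}. We write $D_H(X)$ for the bounded constructible equivariant derived category and $\trace_s$ for the alternating trace of $s$ on cohomology. For $Z$ locally closed, $\cK_Z$ is the restriction of $\cK$ to $Z$, extended by zero; in particular this defines $\one_Z$.

We use two standard facts. Let $f$ be a polynomial on a Hermitian vector space $W$ with $f(p)=0$, and let $\cK$ be a constructible complex on $W$. Let $M=B\cap f^{-1}(\eta)$ be the Milnor fibre, where $B$ is a small open ball centred at $p$ and $\eta>0$ is sufficiently small for $B$.
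\begin{itemize}
\item There is a natural distinguished triangle $\cK_p\to\mathsf{R}\Gamma(M,\cK)\to(\RPhi_f\cK)_p\xrightarrow{+1}$; see \cite[\S4.2]{Dimca}.
\item If $Z\subseteq W$ is locally closed and semialgebraic, then $H^*(M,\cK_Z)$ is finite-dimensional, being the cohomology on $B$ of an $\RR$-constructible complex on $W$; see \cite[\S8.4]{KS}.
\end{itemize}

\section{Geometry of unramified parameters}\label{sec:geometry}

\subsection{Moduli spaces and conormal bundles}\label{ssec:moduli}

Fix an infinitesimal parameter $\lambda$ for $G_2$ and let $t\in\widehat{G_2}$ be its value at Frobenius. Set
\[
H=Z_{\widehat{G_2}}(t),\qquad V=\{x\in\Lie\widehat{G_2}\mid \Ad(t)x=qx\}.
\]
Centralizers of semisimple elements in the simply connected group $\widehat{G_2}$ are connected \cite[\S8]{Steinberg}, so $H$ is connected. It has finitely many orbits on $V$, and these correspond to the classes of Langlands parameters with infinitesimal parameter $\lambda$ \cite[\S4]{CFMMX}. Write $C_\phi$ for the orbit of $\phi$ and set $\dim(\phi)=\dim C_\phi$.

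The conormal bundle of an orbit $C$ is
\[
\Lambda_C=\{(x,y)\in C\times V^*\mid y(T_xC)=0\}.
\]
It is smooth of dimension $\dim V$. An open orbit in $\Lambda_C$ meets every fibre, so it is dense and unique. We denote it by $\Lambda_C^\sreg$; it exists by Proposition~\ref{prop:G2}. Given $\phi$, choose $(x,y)\in\Lambda_{C_\phi}^\sreg$ and set
\[
\cS^\ABV_\phi=Z_H(x,y),\qquad A^\ABV_\phi=\pi_0(\cS^\ABV_\phi),\qquad A_\phi=\pi_0(Z_H(x)).
\]

An endoscopic triple $(G,s,\xi)$ for $G_2$ consists of a semisimple $s\in\widehat{G_2}$, the split group $G$ with dual group $Z_{\widehat{G_2}}(s)$, and the inclusion $\xi$ of $L$-groups. Let $\phi'$ be a parameter for $G$, and take $H$ and $V$ as above for $\phi=\xi\circ\phi'$. Then $s\in H$, and the moduli space for $\phi'$ is the fixed space $V^s$ with the action of $H^s=Z_H(s)$. We identify $(V^s)^*$ with $(V^*)^s$. Write $C'\subseteq V^s$ for the orbit of $\phi'$ and $\Lambda_{C'}\subseteq V^s\times(V^*)^s$ for its conormal bundle. The orbit of $\phi$ is $C=H\cdot C'$.

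\begin{definition}[{\cite{CFZ}}]\label{def:conormal}
The parameter $\phi'$ is \emph{$\xi$-conormal} if $\Lambda_{C'}^\sreg\subseteq\Lambda_C^\sreg$. In that case we take the base point $(x,y)$ in $\Lambda_{C'}^\sreg$, so that $s\in\cS^\ABV_\phi$.

Conversely, let $\phi$ be a parameter for $G_2$ and let $s\in\cS^\ABV_\phi$ be semisimple. Then $s$ determines a triple $(G,s,\xi)$, and the orbit $H^s\cdot x$ determines a parameter $\phi^s$ for $G$. One calls $\phi$ \emph{$s$-conormal} if $\phi^s$ is $\xi$-conormal.
\end{definition}

\subsection{Fixed points in an orbit}

\begin{lemma}\label{lem:orbits}
Let $W$ be a representation of $H$, let $s\in H$ be semisimple and let $w\in W^s$. Put $O=H\cdot w$ and $O'=H^s\cdot w$. Then $T_wO'=(T_wO)^s$, and $O'$ is open in $O\cap W^s$.
\end{lemma}

\begin{proof}
The surjection $\Lie H\to T_wO$ commutes with $s$. As $s$ is semisimple, it remains surjective on invariants, which is the first claim. So the Zariski tangent space of $O\cap W^s$ at $w$ equals that of its smooth subvariety $O'$, and the two varieties agree near $w$. Now translate by $H^s$.
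\end{proof}

\begin{proposition}\label{prop:conormal}
Every parameter $\phi$ for $G_2$ is $s$-conormal for every semisimple $s\in\cS^\ABV_\phi$.
\end{proposition}

\begin{proof}
Put $C=H\cdot x$ and $C'=H^s\cdot x$. An $s$-invariant covector kills $T_xC$ if and only if it kills $(T_xC)^s=T_xC'$. Hence $(x,y)\in\Lambda_{C'}\subseteq\Lambda_C$, and $\Lambda_C^\sreg\cap\Lambda_{C'}$ is open in $\Lambda_{C'}$. By Lemma~\ref{lem:orbits} for $W=V\times V^*$, the orbit $H^s\cdot(x,y)$ is open in this intersection. It is therefore $\Lambda_{C'}^\sreg$.
\end{proof}

\subsection{Stabilizers of conormal vectors for $G_2$}

The first part of the next proposition shows that the definitions above make sense. The second is used only for the sign in Theorem~\ref{thm:EC}.

\begin{proposition}\label{prop:G2}
\leavevmode
\begin{enumerate}
\item[\textbf{(Open)}] For $G_2$ and for its endoscopic groups, the conormal bundle of every orbit contains an open orbit.
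\item[\textbf{(Sign)}] Let $\phi$ be a parameter for $G_2$ and let $s\in\cS^\ABV_\phi$ be semisimple, with non-trivial image in $A^\ABV_\phi$. Then $\dim(\phi^s)\equiv\dim(\phi)\pmod 2$, unless $V$ is the space of binary cubics and $C_\phi$ is the orbit of non-zero cubes.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cS=\cS^\ABV_\phi$ and $C=C_\phi$. By Lemma~\ref{lem:orbits}, $\dim(\phi^s)=\dim(T_xC)^s$. We may assume $V\neq0$. Choose a maximal torus $\widehat T$ containing $t$. The linear form $\alpha\mapsto\log_q|\alpha(t)|$ is $0$ on the roots of $H$ and $1$ on the weights of $V$. So either $H=\widehat T$, or $H$ has just two roots $\pm\beta$ and the weights of $V$ lie on a line parallel to $\beta$ that misses the origin. In type $G_2$ the roots on such a line form a single $\beta$-string, of length $1$, $2$ or $4$; in particular $V$ is then irreducible.

\emph{Case 1: $H=\widehat T$.} The weights of $V$ are linearly independent, since there is an open orbit. In a basis of weight vectors, take $y$ to have non-zero coordinates exactly where $x$ has zero coordinates. Then $(x,y)$ is conormal and its orbit has dimension $\dim V$. Its stabilizer acts trivially on $V$, so $\dim(\phi^s)=\dim(\phi)$.

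\emph{Case 2: $H\neq\widehat T$ and $\dim V\le2$.} Here $H$ is transitive on $V\setminus0$ and on $V^*\setminus0$. This gives the open orbits, and shows that $\cS$ is conjugate to the stabilizer of a root vector $X_\alpha$. That stabilizer is generated by $\ker\alpha\subset\widehat T$ and one or two root subgroups. Every root belongs to a basis of the root lattice $X^*(\widehat T)$, so $\ker\alpha$ is connected. Thus $A^\ABV_\phi$ is trivial.

\emph{Case 3: $H\neq\widehat T$ and $\dim V=4$.} The weights generate $X^*(\widehat T)$, so $H$ acts faithfully, with image generated by $\Sym^3(\SL_2)$ and the scalars. Thus $H=\GL_2$, acting by $\det^{-1}\otimes\Sym^3$ on cubics in $u,v$. The element $\diag(a,b)$ multiplies
\[
u^3,\quad u^2v,\quad uv^2,\quad v^3\qquad\text{by}\qquad a^2/b,\quad a,\quad b,\quad b^2/a.
\]
There are four orbits. In each we give a conormal vector with finite stabilizer, whose orbit is then open because $\dim H=\dim V$.
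\begin{itemize}
\item Let $x=u^3+v^3$ and $y=0$. A scalar $c$ acts by $c$, so $\cS$ maps isomorphically onto the subgroup $S_3\subset\PGL_2$ that permutes the three factors of $x$. Its non-trivial elements are conjugate in $H$ to $\diag(1,-1)$ or to $\diag(\omega,\omega^2)$, with $\omega$ of order $3$. So $\dim(\phi)=4$ and $\dim(\phi^s)=2$.
\item Let $x=0$ and let $y$ be a dual cubic with distinct factors. In the same way $\cS\cong S_3$, and here $\dim(\phi)=\dim(\phi^s)=0$.
\item Let $x=u^2v$, so $T_xC=\langle u^3,u^2v,uv^2\rangle$, and let $y$ be the coefficient of $v^3$. Then $Z_H(x)=\{\diag(1,b)\}$ and $\cS=\{\diag(1,\pm1)\}$. So $\dim(\phi)=3$ and $\dim(\phi^s)=1$.
\item Let $x=u^3$, so $T_xC=\langle u^3,u^2v\rangle$, and let $y$ be the coefficient of $uv^2$. An element of $Z_H(x)$ sends $u\mapsto au$ and $v\mapsto a^2v+cu$. It fixes $y$ exactly when $c=0$ and $a^2=1$. So $\cS=\{\diag(\pm1,1)\}$. This is the excluded orbit.
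\end{itemize}

It remains to prove (Open) for an endoscopic group, where we may assume $V^s\ne0$. If the identity component of $H^s$ is a torus, argue as in Case~1. Otherwise $H^s=H$, and $V^s=V$ by irreducibility.
\end{proof}

\section{ABV-packets and their distributions}\label{sec:packets}

\subsection{Normalized traces as quotients}

Let $(x,y)\in\Lambda_C^\sreg$, let $C^*=H\cdot y$ be the dual orbit and let $f:V\times V^*\to\CC$ be the pairing. We recall the functors of \cite[\S7]{CFMMX}; see also \cite[\S3.12]{Cubics}. For $\cF\in D_H(V)$, the complex $\Evs_C\cF$ is the restriction of $\RPhi_f(\cF\boxtimes\one_{C^*})$ to $\Lambda_C^\sreg$, with a shift that depends only on $C$. Since $C^*$ is closed near $y$, these vanishing cycles may be formed on $V\times C^*$ or on $V\times V^*$. The object $\Evs_C\IC(\one_C)$ is a local system of rank one, and by definition
\[
\NEvs_C\cF=\bigl(\Evs_C\IC(\one_C)\bigr)^\vee\otimes\Evs_C\cF .
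\]
Traces of elements $s\in Z_H(x,y)$ are taken on the stalk at $(x,y)$. Put
\[
\tau_C(\cF)=\trace_s\bigl(\RPhi_f(\cF\boxtimes\one_{C^*})\bigr)_{(x,y)} .
\]
Near $x$ we have $\IC(\one_C)=\one_C[\dim C]$. Hence $\tau_C(\one_C)\neq0$ and
\begin{equation}\label{eqn:quotient}
\trace_s\bigl(\NEvs_C[\dim C]\,\cF\bigr)=\frac{\tau_C(\cF)}{\tau_C(\one_C)} .
\end{equation}
The same definitions and the same formula apply to an $H^s$-orbit $C'\subseteq V^s$.

\subsection{Packet coefficients}

The Langlands correspondence \cite{Lusztig} is a bijection $\pi\mapsto(\phi_\pi,\rho_\pi)$ from the irreducible unipotent representations of $G_2(F)$ onto the classes of pairs $(\phi,\rho)$, where $\rho$ is an irreducible representation of $A_\phi$. We normalize it as in \cite{CFZ}, although only its bijectivity is used. Let $\cP(\pi)$ be the simple equivariant perverse sheaf given by $C_{\phi_\pi}$ and $\rho_\pi$. Set $\dim(\pi)=\dim(\phi_\pi)$ and let $\Theta_\pi$ be the character of $\pi$.

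\begin{definition}[{\cite{CFMMX,CFZ}}]\label{def:packet}
The packet $\Pi^\ABV_\phi$ consists of those $\pi$, with the same infinitesimal parameter as $\phi$, for which $\NEvs_{C_\phi}\cP(\pi)\neq0$. For $s\in\cS^\ABV_\phi$ set
\[
\langle s,\pi\rangle=\trace_s\NEvs_{C_\phi}\cP(\pi),\qquad
\Theta_{\phi,s}=\sum_{\pi\in\Pi^\ABV_\phi}(-1)^{\dim(\phi)-\dim(\pi)}\langle s,\pi\rangle\,\Theta_\pi .
\]
For a pure inner form $\delta$ of an endoscopic group $G$, the distribution $\Theta^{G^\delta}_{\phi'}$ is the Kottwitz sign $e(\delta)$ times the analogous sum, with $s=1$, over representations of $G^\delta(F)$.
\end{definition}

Let $C=C_\phi$. Near $x$, the complex $\cP(\pi)$ is $\rho_\pi\otimes\one_C[\dim C]$ if $\phi_\pi=\phi$, and is zero if $C\not\subseteq\overline{C_{\phi_\pi}}$. So \eqref{eqn:quotient} gives
\begin{equation}\label{eqn:triangular}
\Theta_{\phi,s}\in\sum_{\pi\,:\,\phi_\pi=\phi}\trace\rho_\pi(s)\,\Theta_\pi\;+\;\operatorname{span}\{\Theta_\pi\mid\dim(\pi)>\dim(\phi)\},
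\end{equation}
where only representations with infinitesimal parameter $\lambda$ occur; compare \cite[Theorem~7.10.1]{CFMMX}.

\section{Geometric endoscopy}\label{sec:endoscopy}

\subsection{The fixed-point formula}

We keep the notation of Section~\ref{ssec:moduli} and write $\res\cF=\cF|_{V^s}$.

\begin{theorem}\label{thm:FPF}
Let $(G,s,\xi)$ be an endoscopic triple for $G_2$ and let $\phi'$ be a $\xi$-conormal parameter for $G$. Let $C'$ and $C$ be the orbits of $\phi'$ and $\xi\circ\phi'$. Then, for all $\cF\in D_H(V)$,
\[
\trace_s\bigl(\NEvs_C[\dim C]\,\cF\bigr)=\trace_s\bigl(\NEvs_{C'}[\dim C']\,\res\cF\bigr).
\]
\end{theorem}

We first localize unnormalized traces, and then take the quotient in \eqref{eqn:quotient}.

\subsection{Sectors}

\begin{lemma}\label{lem:sectors}
Let $W$ be a representation of $H$, let $f$ be an invariant polynomial on $W$ and let $\cK\in D_H(W)$. If $s\in H$ is semisimple, $p\in W^s$ and $f(p)=0$, then
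\[
\trace_s(\RPhi_f\cK)_p=\trace_s\bigl(\RPhi_{f|_{W^s}}(\cK|_{W^s})\bigr)_p .
\]
\end{lemma}

\begin{proof}
The Zariski closure $D$ of $\langle s\rangle$ is diagonalizable and fixes $W^s$. Choose linear forms $z_1,\dots,z_r$ with common zero set $W^s$, such that $z_i(dw)=\chi_i(d)z_i(w)$ for characters $\chi_i$ of $D$ with $\chi_i(s)\neq1$. By equivariance, $D^\circ$ acts trivially on the cohomology of both stalks. Elements of finite order are dense in $sD^\circ$, and the conditions $\chi_i\neq1$ are open. We may therefore assume that $s$ has finite order $n$, without changing $W^s$ or either trace.

Form the Milnor fibre $M$ using an $s$-invariant Hermitian norm, with $B$ and $\eta$ small enough that $M\cap W^s$ is also a Milnor fibre for $f|_{W^s}$ and $\cK|_{W^s}$. For an $s$-stable, locally closed, semialgebraic set $Z\subseteq W$, put
\[
L(Z)=\trace_sH^*(M,\cK_Z).
\]
By Section~\ref{ssec:notation}, the two sides of the lemma are $L(W)-\trace_s\cK_p$ and $L(W^s)-\trace_s\cK_p$. The long exact sequence shows that $L$ is additive when $Z$ is split into a closed subset and its open complement. Therefore
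\[
L(W)-L(W^s)=\sum_{i=1}^rL(U_i),\qquad U_i=\{z_1=\dots=z_{i-1}=0,\ z_i\neq0\}.
\]

Split $U_i$ into the closed subset where $z_i^n\in\RR_{>0}$ and its complement, and let $Z$ be either part. On $Z$ the coordinate $z_i$ lies in one of $n$ disjoint rays, or in one of $n$ disjoint open sectors. This divides $Z$ into $n$ open and closed subsets $Z_k$, so
\[
H^*(M,\cK_Z)=\bigoplus_{k=1}^nH^*(M,\cK_{Z_k}).
\]
Since $s$ multiplies $z_i$ by a non-trivial $n$-th root of unity, it permutes these summands and fixes none. Hence $L(Z)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FPF}}

Take $(x,y)\in\Lambda_{C'}^\sreg\subseteq\Lambda_C^\sreg$, so that the dual orbits are $C^*=H\cdot y$ and $C'^*=H^s\cdot y$. By Lemma~\ref{lem:orbits},
\[
\one_{C^*}|_{(V^*)^s}=\one_{C'^*}\ \text{ near }y,\qquad \res\one_C=\one_{C'}\ \text{ near }x.
\]
Apply Lemma~\ref{lem:sectors} to $W=V\times V^*$, $p=(x,y)$ and $\cK=\cF\boxtimes\one_{C^*}$. With the first equality it gives $\tau_C(\cF)=\tau_{C'}(\res\cF)$. Taking $\cF=\one_C$ and using the second, we get $\tau_C(\one_C)=\tau_{C'}(\one_{C'})$. Divide, and use \eqref{eqn:quotient} on both sides.\qed

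\subsection{Lifting of distributions}

\begin{definition}[{\cite{CFZ}}]\label{def:lift}
For a parameter $\phi'$ for $G$, with orbit $C'$, set
\[
\Lift_{(G,s,\xi)}\Theta^G_{\phi'}=\sum_{\pi\in\Pi^\ABV_{\xi\circ\phi'}}(-1)^{\dim(\pi)}\trace_s\bigl(\NEvs_{C'}[\dim C']\,\res\cP(\pi)\bigr)\,\Theta_\pi .
\]
For a pure inner form $\delta$ of $G$, the lift $\Lift_G^{G^\delta}\Theta^G_{\phi'}$ is $e(\delta)$ times the analogous sum for the triple $(G,1,\mathrm{id})$, taken over representations of $G^\delta(F)$.
\end{definition}

\begin{theorem}\label{thm:lifting}
Let $(G,s,\xi)$ be an endoscopic triple for $G_2$, let $\phi'$ be a $\xi$-conormal parameter for $G$ and let $\delta$ be a pure inner form of $G$. Then
\[
\Lift_{(G,s,\xi)}\Theta^G_{\phi'}=\Theta_{\xi\circ\phi',s}
\qquad\text{and}\qquad
\Lift_G^{G^\delta}\Theta^G_{\phi'}=e(\delta)\,\Theta^{G^\delta}_{\phi'} .
\]
\end{theorem}

\begin{proof}
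In the first identity, the coefficients of $\Theta_\pi$ agree by Theorem~\ref{thm:FPF} for $\cF=\cP(\pi)$.

For the second, $\Lift_G^{G^\delta}\Theta^G_{\phi'}=\Theta^{G^\delta}_{\phi'}$ by definition, so it suffices to see that $e(\delta)=1$. This sign is $-1$ raised to the difference of the $F$-ranks of $G$ and $G^\delta$ \cite{Kottwitz}. The group $G$ is $\GL_1^2$, $\GL_2$, $\SO_4$, $\PGL_3$ or $G_2$. Only $\SO_4$ and $\PGL_3$ have non-trivial pure inner forms, and these come from division algebras of degree $2$ and $3$ and are anisotropic. So the difference is $0$ or $2$.
\end{proof}

\subsection{The orbit of cubes}

We check that the orbit excluded in Proposition~\ref{prop:G2} does not meet the bijectivity hypothesis of the classification.

\begin{lemma}\label{lem:cubes}
If $V$ is the space of binary cubics and $C_\phi$ is the orbit of $u^3$, then $|A^\ABV_\phi|=2$ and $|\Pi^\ABV_\phi|\ge3$.
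\end{lemma}

\begin{proof}
Take $x=u^3$ and $y$ as in Proposition~\ref{prop:G2}. We found that $\cS^\ABV_\phi=\{1,s\}$ with $s=\diag(-1,1)$, so $V^s=\{x_1u^3+x_2uv^2\}$. In dual coordinates $C'^*=\{y_1=0,\ y_2\neq0\}$, and $f=x_2y_2$ is a submersion on $V^s\times C'^*$. Its Milnor fibre is contractible and lies over the $H^s$-orbit of $x'=u^3+uv^2$. Theorem~\ref{thm:FPF} and \eqref{eqn:quotient} give
\[
\langle s,\pi\rangle=\trace_s\cP(\pi)_x-\trace_s\cP(\pi)_{x'} .
\]
It is enough to find three simple perverse sheaves for which one of these two stalks is zero and the other is one-dimensional. Note that $x'$ is in the open orbit. The first sheaf is $\IC(\one_{C_\phi})$.

For the others, consider the map
\[
m:\CC^\times\times\CC^3\to V,\qquad (c,r_1,r_2,r_3)\mapsto c(u-r_1v)(u-r_2v)(u-r_3v).
\]
It is the quotient by $S_3$ onto an open set containing $x$ and $x'$, with one point above $x$. Direct image under a finite map preserves intersection complexes. The restriction of $m$ to $\{r_1=r_2\}$ is a finite bijection onto the closure of $H\cdot u^2v$ in this open set. So $\IC(\one_{H\cdot u^2v})$ has a one-dimensional stalk at $x$ and vanishes at $x'$. Finally, the intersection complex of the sign local system on the open orbit restricts to the sign-isotypic summand of $m_*\one[4]$. It vanishes at $x$ and has a one-dimensional stalk at $x'$.
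\end{proof}

\subsection{The endoscopic classification}

\begin{theorem}\label{thm:EC}
Let $\pi$ be an irreducible unipotent representation of $G_2(F)$.
\begin{enumerate}
\item[\textbf{(Span)}] The character $\Theta_\pi$ is a linear combination of the distributions $\Lift_{(G,s,\xi)}\Theta^G_{\phi^s}$, where $\phi$ has the same infinitesimal parameter as $\pi$ and $s\in\cS^\ABV_\phi$ is semisimple.
\item[\textbf{(Inv)}] Suppose that $\pi\in\Pi^\ABV_\phi$, and that $\pi'\mapsto\langle\ ,\pi'\rangle$ is a bijection from $\Pi^\ABV_\phi$ onto the irreducible characters of $A^\ABV_\phi$. Then
\begin{equation}\label{eqn:EC}
\Theta_\pi=\sum_{(G,s,\xi)}(-1)^{\dim(\phi^s)-\dim(\pi)}\,
\frac{\overline{\langle s,\pi\rangle}}{|Z_{A^\ABV_\phi}(s)|}\,
\Lift_{(G,s,\xi)}\Theta^G_{\phi^s},
\end{equation}
where the sum has one semisimple $s\in\cS^\ABV_\phi$ above each conjugacy class of $A^\ABV_\phi$, with $s=1$ above the identity.
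\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:conormal} and Theorem~\ref{thm:lifting}, we have $\Lift_{(G,s,\xi)}\Theta^G_{\phi^s}=\Theta_{\phi,s}$ for every $\phi$ and every semisimple $s\in\cS^\ABV_\phi$. By the Jordan decomposition, each component of $\cS^\ABV_\phi$ contains such an element.

(Span) Take $\phi=\phi_\pi$. The quotient $Z_H(x)/\cS^\ABV_\phi$ is Zariski open in the conormal space at $x$, hence connected. So $\cS^\ABV_\phi\to A_\phi$ is surjective. The character table of $A_\phi$ is invertible, so \eqref{eqn:triangular} expresses $\Theta_\pi$ through the $\Theta_{\phi,s}$ and characters $\Theta_{\pi'}$ with the same infinitesimal parameter and $\dim(\pi')>\dim(\pi)$. Conclude by descending induction on $\dim(\pi)$.

(Inv) Definition~\ref{def:packet} and the orthogonality of the irreducible characters of $A^\ABV_\phi$ give
\begin{equation}\label{eqn:orthogonality}
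\sum_s\frac{\overline{\langle s,\pi\rangle}}{|Z_{A^\ABV_\phi}(s)|}\,\Theta_{\phi,s}=(-1)^{\dim(\phi)-\dim(\pi)}\,\Theta_\pi .
\end{equation}
By Lemma~\ref{lem:cubes}, $C_\phi$ is not the orbit of cubes. Proposition~\ref{prop:G2} then gives $\dim(\phi^s)\equiv\dim(\phi)\pmod2$ for each $s\neq1$ in the sum, and this is trivially true for $s=1$. So \eqref{eqn:orthogonality} is \eqref{eqn:EC}.
\end{proof}

\begin{remark}
In \cite[Theorem~4.7]{CFZ} the sum runs over equivalence classes of triples with $s\in\cS^\ABV_\phi$. The proof there counts as many classes as $A^\ABV_\phi$ has irreducible characters, and uses centralizers in $A^\ABV_\phi$. Our statement spells this indexing out. Some convention above the identity is necessary: for the open orbit in Case~2 of Proposition~\ref{prop:G2} with $\dim V=2$, the connected group $\cS^\ABV_\phi$ contains elements with $\dim(\phi^s)=1$, and these would reverse the sign in \eqref{eqn:EC}. Equation~\eqref{eqn:orthogonality} holds for any choice of representatives, and needs neither (Sign) nor Lemma~\ref{lem:cubes}.
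\end{remark}

\begin{remark}
If $C_\phi$ is open, as it is for tempered $\phi$, then $y=0$ and $\NEvs_{C_\phi}$ is restriction to $C_\phi$ up to a shift. So $A^\ABV_\phi=A_\phi$, the packet is the $L$-packet, and the hypothesis of (Inv) holds. Thus \eqref{eqn:EC} applies to every tempered unipotent representation.
\end{remark}

\end{document}
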